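\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lmu}{\underline{\mu}}
\newcommand{\umu}{\overline{\mu}}

\begin{document}

\title{Boundary initial trace, maximal solutions and uniqueness\\ for the Dirichlet problem of a viscous\\ Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonnegative solutions of
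\[
u_t-\Delta u+|\nabla u|^q=0
\]
in $\Omega\times(0,T)$ which vanish on $\partial\Omega\times(0,T)$, where $q>1$ and $\Omega\subset\R^N$ is a smooth bounded domain. Bidaut-V\'eron and Dao attached to them an initial trace $(\cS,u_0)$ in $\Omega$. For $q<(N+2)/(N+1)$ they constructed a minimal solution with given trace, and a maximal one in a restricted class when $\cS$ is compact and $u_0$ is bounded. We show that a part of the initial data can be concentrated on $\partial\Omega$, where this trace does not see it. This happens if and only if $q<4/3$, and at a single point if and only if $q<(N+3)/(N+2)$. For every $q\in(1,2)$ we define a trace on $\Ob$ and prove that it classifies all the solutions. We deduce necessary and sufficient conditions on $(\cS,u_0)$ for existence, for the existence of a minimal solution, and for uniqueness. For every $q>1$, a maximal solution exists as soon as a solution exists.

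\medskip
\textbf{A.M.S. Subject Classification} 35K20, 35K55, 35B33, 35A02, 31C15
\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the Dirichlet problem
\begin{equation}\label{D}
(D_{\Omega,T})\quad\left\{
\begin{array}{ll}
u_t-\Delta u+|\nabla u|^q=0 & \text{in }Q_{\Omega,T}=\Omega\times(0,T),\\
u=0 & \text{on }\partial\Omega\times(0,T),
\end{array}\right.
\end{equation}
where $q>1$, $T\le\infty$ and $\Omega$ is a smooth bounded domain of $\R^N$. By a \emph{solution} we always mean a nonnegative solution in $C^{2,1}(Q_{\Omega,T})\cap C^{1,0}(\Ob\times(0,T))$. For $q\le2$ this covers all the nonnegative weak solutions, see \cite[Theorem 2.5]{BD}. Nothing is assumed at $t=0$. We ask which information at $t=0$ determines a solution, and which data can be prescribed.

\medskip
Let us review what is known. Universal bounds and solutions with infinite initial values go back to \cite{CLS}. For
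\[
q<q_*=\frac{N+2}{N+1},
\]
the problem is well posed for bounded measures, provided that the data are attained against all test functions in $C_b(\Omega)$, see \cite{BeDa}, \cite{BD2}. Isolated singularities inside $\Omega$ are described in \cite{BD1}. In \cite[Theorem 1.1]{BD}, Bidaut-V\'eron and Dao proved that every solution has a \emph{trace} $(\cS,u_0)$. Here $\cS$ is relatively closed in $\Omega$, $u_0$ belongs to the cone $\mathcal M^+(\cR)$ of nonnegative Radon measures on $\cR=\Omega\setminus\cS$, and
\begin{equation}\label{rough}
\lim_{t\to0}\int_\cR u(t)\psi\,dx=\int_\cR\psi\,du_0,\qquad
\lim_{t\to0}\int_{B(x_0,r)\cap\Omega}u(t)\,dx=\infty
\end{equation}
for all $\psi\in C_c(\cR)$, $x_0\in\cS$ and $r>0$. Their main result \cite[Theorem 1.5]{BD} concerns $q<q_*$. It gives a minimal solution for any $(\cS,u_0)$ with $\cR\neq\emptyset$. When $\cS$ is compact and $u_0$ is bounded and supported away from $\cS$, it also gives a solution which is maximal among those converging to $u_0$ weakly as bounded measures. Uniqueness for a general trace is left open. That theorem covers $\Omega=\R^N$ as well; we are concerned only with bounded domains.

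For the absorption $u^q$, the subcritical problem was solved in \cite{MV}, and the supercritical solutions in $\R^N$ were classified by a finer trace in \cite{GV}. Initial traces with a part on $\partial\Omega$ are known for the porous medium equation \cite{DK} and for the heat equation with a power source \cite{HIT}, \cite{HI}. For problem (\ref{D}) there are three obstacles.

\medskip
1) The boundary has its own critical exponents,
\[
q_b=\frac{N+3}{N+2}\qquad\text{and}\qquad\frac43 .
\]
Since $q_b<q_*$, capacities are needed even in the range considered in \cite{BD}.

2) A natural test function $m$ vanishes like $d(x,\partial\Omega)$. Then $|\nabla m|^{q'}m^{1-q'}$ is not integrable for $q\le 2$, and the usual absorption of $\nabla u\cdot\nabla m$ by Young's inequality fails.

3) The domain is not invariant by translation, so that one cannot regularize a solution into a subsolution by convolution.

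\medskip
In Section \ref{s2} we introduce our tools. Let $p=q'=q/(q-1)$. Let $\varphi>0$ be the first Dirichlet eigenfunction, with $-\Delta\varphi=\lambda\varphi$ and $\max\varphi=1$, and let $\|\cdot\|$ be the norm of $L^p(\Omega,\varphi\,dx)$. For $1<q<2$, that is $p>2$, we denote by $X$ the space of functions $\rho$ such that
\begin{equation}\label{X}
\|\rho\|_X^p=\|\rho\|^p+\int_\Omega\int_\Omega\frac{|\rho(x)-\rho(y)|^p}{|x-y|^{N+p-2}}\,
\frac{\varphi(x)\varphi(y)\,dx\,dy}{\varphi(x)+\varphi(y)+|x-y|}<\infty,
\end{equation}
and by $X^+$ its nonnegative cone. Locally in $\Omega$ it is the space $W^{(2-q)/q,q'}$. For $E\subset\Ob$ we set
\[
\widehat E=\{(x,z)\in E\times\R^2:|z|=\varphi(x)\},\qquad \cp(E)=C_{1/q,p}(\widehat E),
\]
where $C_{1/q,p}$ is the Bessel capacity in $\R^{N+2}$. We say that $E$ is \emph{polar} if $\cp(E)=0$, and q.e.\ means outside a polar set. The elements of $X$ are defined q.e.\ on $\Ob$. Moreover, by Lemma \ref{space},
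\begin{equation}\label{polar}
\begin{array}{lll}
\text{a point of }\Omega\text{ is polar}&\Longleftrightarrow&q\ge q_*,\\
\text{a point of }\partial\Omega\text{ is polar}&\Longleftrightarrow&q\ge q_b,\\
\partial\Omega\text{ is polar}&\Longleftrightarrow&q\ge4/3.
\end{array}
\end{equation}

As in \cite{DMM}, let $\fM$ be the set of Borel measures on $\Ob$, with values in $[0,\infty]$, which vanish on the polar sets. We write $\mu\preceq\mu'$ if $\int\rho^pd\mu\le\int\rho^pd\mu'$ for all $\rho\in X^+$, and \emph{we identify $\mu$ and $\mu'$ when $\mu\preceq\mu'\preceq\mu$}. For a Borel set $E$, the measure $\infty_E\in\fM$ is defined by $\infty_E(A)=0$ if $A\cap E$ is polar, and $\infty_E(A)=\infty$ otherwise.

\medskip
In Section \ref{s3} we extend the trace to the boundary.

\begin{theorem}\label{T1}
Let $1<q<2$. For any solution $u$ of $(D_{\Omega,T})$ there is a unique $\mu\in\fM$, called the \emph{full trace} of $u$, such that
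\begin{equation}\label{full}
\lim_{t\to0}\int_\Omega u(t)\rho^p\varphi\,dx=\int_{\Ob}\rho^p\,d\mu\qquad\text{for all }\rho\in X^+.
\end{equation}
\end{theorem}

In Section \ref{s4} we prove that the problem is well posed in $\fM$. This is the central result of the article.

\begin{theorem}\label{T2}
Let $1<q<2$. Every $\mu\in\fM$ is the full trace of exactly one solution $u_\mu$ of $(D_{\Omega,T})$. Moreover $u_\mu\le u_{\mu'}$ if and only if $\mu\preceq\mu'$.
\end{theorem}

In Section \ref{s5} we return to the trace $(\cS,u_0)$. We allow any relatively closed $\cS\subset\Omega$, including $\Omega$ itself, and any $u_0\in\mathcal M^+(\cR)$, extended by zero. We set
\[
\umu=\varphi u_0+\infty_{\cS\cup\partial\Omega},\qquad
\lmu=\begin{cases}\varphi u_0+\infty_\cS&\text{if }q<q_*,\\ \varphi u_0&\text{if }q\ge q_*.\end{cases}
\]

\begin{theorem}\label{T3}
Let $1<q<2$. There exists a solution with trace $(\cS,u_0)$ if and only if $u_0$ vanishes on the polar sets and, for any ball $B\subset\subset\Omega$ centered on $\cS$,
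\begin{equation}\label{adm}
\cp(B\cap\cS)>0\quad\text{or}\quad u_0(B\cap\cR)=\infty.
\end{equation}
In that case the following holds.

(i) There is a maximal solution with this trace, namely $u_{\umu}$.

(ii) There is a minimal one if and only if $q<q_*$ or $u_0(B\cap\cR)=\infty$ for all these balls. It is then $u_{\lmu}$.

(iii) The solution is unique if and only if, for any relatively open $G\subset\Ob$ and any Borel set $E\subset\Ob$,
\begin{equation}\label{vit}
\lmu(G\setminus E)<\infty\quad\Longrightarrow\quad\cp\big(G\cap(\cS\cup\partial\Omega)\big)\le\cp(E).
\end{equation}
\end{theorem}

In the range of \cite[Theorem 1.5]{BD} we obtain the list of all the solutions, and a pointwise test for uniqueness.

\begin{theorem}\label{T4}
Let $1<q<q_*$ and let $(\cS,u_0)$ be arbitrary. The solutions with trace $(\cS,u_0)$ are exactly the functions $u_{\lmu+\nu}$, where $\nu\in\fM$ is concentrated on $\partial\Omega$. The choices $\nu=0$ and $\nu=\infty_{\partial\Omega}$ give the minimal and the maximal one.

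(i) If $q<q_b$, uniqueness holds if and only if $\lmu(B(y,r))=\infty$ for all $y\in\partial\Omega$ and $r>0$.

(ii) If $q_b\le q<4/3$, set $\gamma(y,r)=\inf\{\cp(E):E\subset\Ob\text{ Borel},\ \lmu(B(y,r)\setminus E)<\infty\}$. Uniqueness holds if and only if
\begin{equation}\label{wiener}
\int_0^1\Big(\frac{\gamma(y,r)}{r^{N+3-q'}}\Big)^{q-1}\frac{dr}r=\infty\qquad\text{for q.e. }y\in\partial\Omega.
\end{equation}

(iii) If $q\ge4/3$, which forces $N=1$, uniqueness always holds.
\end{theorem}

In Section \ref{s6} we complete the range of exponents by more elementary arguments.

\begin{theorem}\label{T5}
Let $q>1$. If $(D_{\Omega,T})$ has a solution with trace $(\cS,u_0)$, it has a maximal one. There exists a nonzero solution with trace $(\emptyset,0)$ if and only if $q<4/3$.
\end{theorem}

\section{Preliminary estimates}\label{s2}

Until the end of Section \ref{s5} we assume $1<q<2$. Integrals without further indication are taken over $\Omega$ with respect to $dx$. Unless otherwise stated, the constants $C$ depend only on $\Omega$ and $q$. Balls are intersected with $\Ob$ when necessary.

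We fix $r_0>0$ such that $\nabla\varphi\ne0$ on $\{\varphi\le2r_0\}$. On this collar we use the smooth coordinates $(y,r)\in\partial\Omega\times[0,2r_0]$, where $r=\varphi(x)$ and $y$ is the foot of the integral curve of $\nabla\varphi$ through $x$. Thus $\nabla\varphi\cdot\nabla=|\nabla\varphi|^2\partial_r$.

\subsection{Known properties of the solutions}

The following facts hold for any $q>1$, see \cite{CLS}, \cite[Section 2]{BD1} and \cite[Theorem 2.6]{BD}. Any nonnegative $f\in C_c^\infty(\Omega)$ is the initial value of a global solution $u$, with $u$ and $\nabla u$ continuous on $\Ob\times[0,\infty)$. The solutions and their gradients are bounded, locally in $t>0$, by universal constants. Hence any sequence of solutions has a subsequence converging to a solution, locally uniformly in $\Ob\times(0,T)$. Finally, by linear parabolic regularity, $u_t$ and $D^2u$ are continuous on $\Ob\times(0,T)$.

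\subsection{The space $X$ and the polar sets}

\begin{lemma}\label{space}
(i) $X$ is separable, reflexive and compactly embedded in $L^p(\Omega,\varphi\,dx)$, and the Lipschitz functions are dense in $X$. Any Lipschitz map $\R^j\to\R$ acts continuously from $X^j$ to $X$.

(ii) Any $\rho\in X$ has a canonical Borel representative, defined q.e.\ on $\Ob$. Its restriction to the complement of some open set of arbitrarily small capacity is continuous. A convergent sequence of $X$ has a subsequence converging q.e.

(iii) The capacity is countably subadditive and outer regular. For any $E\subset\Ob$ there is $w_E\in X^+$ such that
\[
w_E\ge1\ \text{q.e. on }E,\qquad\|w_E\|_X^p\le C\cp(E),\qquad\cp(\{w_E\ge1\})\le\cp(E).
\]
If $E$ is compact and polar, there are Lipschitz functions $\zeta_k\to0$ in $X$ with $0\le\zeta_k\le1$ and $\zeta_k=1$ on $E$.

(iv) The equivalences (\ref{polar}) hold. If $q<4/3$, the surface measure of $\partial\Omega$ belongs to $\fM$. Moreover $X\subset C(\Omega)$ if $q<q_*$, and $X\subset C(\Ob)$ if $q<q_b$.
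\end{lemma}

\begin{proof}
The set $M=\widehat{\Ob}$ is a compact Lipschitz manifold of dimension $N+1$ without boundary. Indeed, over the collar, $(x,z)\mapsto(y,z)$ is bi-Lipschitz onto the product of $\partial\Omega$ and a disc. Write the points of $M$ as $\xi=(x,\varphi(x)e^{i\theta})$. Its surface measure is comparable to $\varphi\,dx\,d\theta$, and for $|\theta-\theta'|\le\pi$,
\begin{equation}\label{dist}
|\xi-\xi'|\approx|x-x'|+(\varphi(x)+\varphi(x'))|\theta-\theta'|.
\end{equation}
Integrating $|\xi-\xi'|^{-(N+p-1)}$ in the angles, we see that $X$ is, with an equivalent norm, the space of the functions of $W^{1-2/p,p}(M)$ which do not depend on $\theta$.

Let $\cH$ be the Bessel potential space $H^{1/q,p}(\R^{N+2})$. Since $1/q-1/p=1-2/p$, the restriction to $M$ maps $\cH$ onto $W^{1-2/p,p}(M)$, and has a bounded linear right inverse of Whitney type \cite[Chapter VII]{JW}. Averaging over the rotations in $z$, we find that $X$ is the space of restrictions of the elements of $\cH$ which are radial in $z$. This gives (i); its last assertion follows from (\ref{X}) by dominated convergence.

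If a quasicontinuous $f\in\cH$ vanishes a.e.\ on $M$, it vanishes q.e.\ on $M$. Indeed, take smooth $f_k\to f$ in $\cH$. The extensions of $f_k|_M$ are continuous, equal $f_k$ on $M$, and tend to $0$ in $\cH$ (see also \cite{HCH}). So we may define $\rho$ q.e.\ as the restriction of any quasicontinuous radial extension. Then (ii) and (iii) are the standard properties of $\cH$, see \cite[Chapters 2 and 6]{AH}. For $w_E$ we take the restriction of the capacitary potential of $\widehat E$, which is radial by uniqueness.

A compact smooth $j$-dimensional submanifold of $\R^{N+2}$ has zero $C_{1/q,p}$ capacity if and only if $j\le N+2-p/q=N+3-p$. Otherwise its subsets of zero capacity have zero $j$-dimensional measure \cite[Section 5.1]{AH}. The lifts of an interior point, of a boundary point and of $\partial\Omega$ have dimensions $1$, $0$ and $N-1$. Together with the Sobolev embeddings, this gives (iv).
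\end{proof}

By (ii) and Fatou's lemma, $\rho\mapsto\int(\rho^+)^sd\mu$ is lower semicontinuous on $X$ for any $\mu\in\fM$ and $s>0$.

\subsection{Estimates of the heat kernel}

Let $G_t(x,y)$ be the kernel of the Dirichlet semigroup $e^{t\Delta}$. We set
\[
k_t(x,y)=\frac{e^{\lambda t}G_t(x,y)}{\varphi(x)},\qquad
P_tg(x)=\int k_t(x,y)g(y)\varphi(y)\,dy .
\]
Then $P_t1=1$. By Hopf's lemma, $k_t(\cdot,y)$ is smooth and positive on $\Ob$ for $y\in\Omega$. For a small $c=c(\Omega)>0$, fixed in the next lemma, let
\[
\Gamma_t(x,y)=\frac{t^{-N/2}e^{-c|x-y|^2/t}}{\varphi(x)+\varphi(y)+\sqrt t}.
\]
This kernel is symmetric, and $\int\Gamma_t(x,y)\varphi(y)\,dy\le C$.

\begin{lemma}\label{kernel}
For $0<t\le1$,
\begin{equation}\label{K}
k_t\le C\Gamma_t,\qquad|\nabla_yk_t|\le Ct^{-1/2}\Gamma_t,\qquad|\nabla_xk_t|^pk_t^{1-p}\le Ct^{-p/2}\Gamma_t.
\end{equation}
\end{lemma}

\begin{proof}
It is classical (see \cite{Da}, \cite{Zh}) that
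\[
G_t(x,y)\le C\frac{\varphi(x)}{\varphi(x)+\sqrt t}\,t^{-N/2}e^{-c_0|x-y|^2/t}.
\]
The quotient of $\varphi(x)+\varphi(y)+\sqrt t$ by $\varphi(x)+\sqrt t$, or by $\varphi(y)+\sqrt t$, is at most $C(1+|x-y|/\sqrt t)$. It is therefore absorbed by decreasing the constant in the exponential. This gives the first estimate. The second follows from the gradient estimate for caloric functions vanishing on $\partial\Omega$, applied in $(B(y,\sqrt t)\cap\Omega)\times(t/2,t)$.

For the third we use a Bernstein argument, in the spirit of \cite{SZ} and \cite{Zh2}. Let $L=\Delta+2\nabla\ln\varphi\cdot\nabla$. Let $h$ be smooth on $\Ob\times[0,\tau]$, with $\tau\le1$, $0<h\le A$ and $h_t=Lh$. We claim that
\begin{equation}\label{bern}
|\nabla h^{1/(2p)}|^2\le CA^{1/p}/t .
\end{equation}
We may take $A=1$. Set $v=h^{1/(2p)}$, $w=|\nabla v|^2$ and $a=2p-1$. Then $v_t=Lv+aw/v$. Since $4D^2\ln\varphi\le4D^2\varphi/\varphi\le C_0/\varphi$, we get
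\[
w_t-Lw\le\frac{C_0}\varphi w+\frac{2a}v\nabla v\cdot\nabla w-\frac{2aw^2}{v^2}.
\]
Choose $\Lambda>0$ such that $2\Lambda|\nabla\varphi|^2\ge C_0$ on the collar. Set $Z=e^{\Lambda\varphi}w$, $V=2a\nabla v/v-2\Lambda\nabla\varphi$ and $\mathcal L=\partial_t-L-V\cdot\nabla$. As $L\varphi=2|\nabla\varphi|^2/\varphi-\lambda\varphi$ and $v\le1$,
\[
\mathcal LZ\le Z\Big(\frac{C_0-2\Lambda|\nabla\varphi|^2}\varphi+C+C\frac{\sqrt w}v-\frac{2aw}{v^2}\Big)\le Z(C_1-c_1Z)
\]
with $c_1>0$. Also
\[
\mathcal L\ln\varphi=\lambda-|\nabla\ln\varphi|^2-V\cdot\nabla\ln\varphi\le\lambda+|V|^2/4\le C_h<\infty.
\]
A positive maximum of $tZ+\varepsilon\ln\varphi$ is attained in $\Omega\times(0,\tau]$, and at such a point $c_1(tZ)^2\le(1+C_1)tZ+\varepsilon C_h$. Letting $\varepsilon\to0$, we obtain $tZ\le C$ everywhere, which is (\ref{bern}).

We apply this to $h(x,s)=k_{t/2+s}(x,y)$ at $s=t/2$, with $A=Ct^{-N/2}(\varphi(y)+\sqrt t)^{-1}$. We find $|\nabla_xk_t|^pk_t^{1-p}\le Ct^{-p/2}(Ak_t)^{1/2}$, and conclude by decreasing $c$ once more.
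\end{proof}

For $0<t,\tau\le1$ we measure the oscillation of $\rho$ by
\[
O_t\rho(x)=\Big(\int\Gamma_t(x,y)|\rho(y)-\rho(x)|^p\varphi(y)\,dy\Big)^{1/p},\qquad D_t(\rho)=\|O_t\rho\|^p,
\]
\[
e_\tau(\rho)=\int_0^\tau\big(t^{-p/2}D_t(\rho)+\|\rho\|^p\big)\,dt .
\]
There holds
\begin{equation}\label{poinc}
D_t(\rho)\le C\|\rho\|^p,\qquad D_t(\rho)\le Ct^{p/2}\big(\|\nabla\rho\|^p+\|\rho\|^p\big),
\end{equation}
the second inequality for Lipschitz $\rho$. Indeed, by (\ref{dist}),
\[
D_t(\rho)\le C\int_M\int_Mt^{-(N+1)/2}e^{-c'|\xi-\xi'|^2/t}|\rho(x)-\rho(x')|^p\,d\xi\,d\xi'.
\]
By a partition of unity and bi-Lipschitz charts, the claim reduces to the inequality $\|f(\cdot+h)-f\|_{L^p}\le|h|\,\|\nabla f\|_{L^p}$ in $\R^{N+1}$.

Next, $\int_0^1t^{-p/2}\Gamma_t(x,y)\,dt$ is comparable to $|x-y|^{2-N-p}(\varphi(x)+\varphi(y)+|x-y|)^{-1}$. Hence
\begin{equation}\label{norm}
e_\tau(\rho)\le C\|\rho\|_X^p,\qquad\|\rho\|_X^p\le Ce_\tau(\rho)+C_\tau\|\rho\|^p,\qquad\lim_{\tau\to0}e_\tau(\rho)=0\quad(\rho\in X).
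\end{equation}
In particular $e_\tau^{1/p}$ is a continuous norm on $X$.

\begin{lemma}\label{smooth}
Let $\rho\ge0$ belong to $L^p(\Omega,\varphi\,dx)$, let $0<t\le1$, and set $R_t\rho=(P_t\rho^p)^{1/p}$. Then
\begin{equation}\label{osc}
\Big(\int\Gamma_t(x,y)|\rho(y)-R_t\rho(x)|^p\varphi(y)\,dy\Big)^{1/p}\le C\,O_t\rho(x),
\end{equation}
\begin{equation}\label{grad}
\|R_t\rho\|\le C\|\rho\|,\qquad\|\nabla R_t\rho\|^p\le Ct^{-p/2}D_t(\rho).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\rho\neq0$. Then $R=R_t\rho$ is smooth and positive on $\Ob$. Minkowski's inequality for the probability measure $k_t(x,y)\varphi(y)\,dy$ gives $|R(x)-\rho(x)|\le C\,O_t\rho(x)$. This implies (\ref{osc}) and the bound on $\|R\|$. Since $P_t1=1$,
\[
pR^{p-1}\nabla R(x)=\int\nabla_xk_t(x,y)\big(\rho^p(y)-R^p(x)\big)\varphi(y)\,dy .
\]
We use $|\rho^p-R^p|\le p|\rho-R|(\rho^p+R^p)^{1/q}$ and H\"older's inequality:
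\[
R^{p-1}|\nabla R|(x)\le\Big(\int|\nabla_xk_t|^pk_t^{1-p}|\rho(y)-R(x)|^p\varphi(y)\,dy\Big)^{1/p}\big(2R^p(x)\big)^{1/q}.
\]
By (\ref{K}) and (\ref{osc}), $|\nabla R|\le Ct^{-1/2}O_t\rho$.
\end{proof}

\section{Existence of the trace up to the boundary}\label{s3}

\subsection{A monotonicity property}

The next lemma removes obstacle 2). It is one-sided, and the sign of $u$ is essential in its proof.

\begin{lemma}\label{hardy}
Let $u\in C^1(\Ob)$ be nonnegative and vanish on $\partial\Omega$. Let $R\ge0$ be Lipschitz on $\Ob$. Then
\[
-2\int\nabla u\cdot\nabla(\varphi R^p)\le\int|\nabla u|^q\varphi R^p+C\big(\|\nabla R\|^p+\|R\|^p\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be Lipschitz and nonincreasing, with $\chi=1$ on $[0,r_0]$ and $\chi(2r_0)=0$. Define
\[
W(y,r)=\chi(r)\min_{0\le s\le r}R(y,s)
\]
on the collar, and $W=0$ elsewhere. Then $W$ is Lipschitz, $0\le W\le R$ and $\partial_rW\le0$. Thus $\dv(W^p\nabla\varphi)\le0$, and consequently $\int W^p\nabla\varphi\cdot\nabla u\ge0$. It follows that
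\begin{align*}
-\int\nabla u\cdot\nabla(\varphi R^p)&\le\int|\nabla u|\big(p\varphi R^{p-1}|\nabla R|+|\nabla\varphi|(R^p-W^p)\big)\\
&\le C\int|\nabla u|R^{p-1}\Big(|\nabla R|+\frac{R-W}\varphi\Big)\varphi .
\end{align*}
By Young's inequality it remains to estimate $\|(R-W)/\varphi\|^p$. The set $\{\varphi\ge r_0\}$ contributes at most $C\|R\|^p$. For $r\le r_0$ we have $(R-W)(y,r)\le\int_0^r|\partial_sR(y,s)|\,ds$. Since $p>2$, Hardy's inequality gives
\[
\int_0^{r_0}(R-W)^pr^{1-p}\,dr\le\Big(\frac p{p-2}\Big)^p\int_0^{r_0}|\partial_rR|^p\,r\,dr ,
\]
and we integrate in $y$.
\end{proof}

\begin{proposition}\label{mono}
Let $u$ be a solution and $\rho\in X^+$. If $0<t<t+\tau<T$ and $\tau\le1$, then
\begin{equation}\label{M}
\int u(t+\tau)\rho^p\varphi\le\int u(t)\rho^p\varphi+Ce_\tau(\rho).
\end{equation}
The limit $F_u(\rho)=\lim_{t\to0}\int u(t)\rho^p\varphi$ exists in $[0,\infty]$, and
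\begin{equation}\label{sup}
F_u(\rho)=\sup_{0<\tau<\min(1,T)}\Big(\int u(\tau)\rho^p\varphi-Ce_\tau(\rho)\Big).
\end{equation}
In particular $F_u$ is lower semicontinuous on $X^+$. If $t_k\to0$ and $\rho_k\to\rho$ in $X^+$, then
\begin{equation}\label{lsc}
F_u(\rho)\le\liminf_{k\to\infty}\int u(t_k)\rho_k^p\varphi .
\end{equation}
\end{proposition}

\begin{proof}
Let $m(\sigma)=e^{\sigma\Delta}(\varphi\rho^p)=e^{-\lambda\sigma}\varphi(R_\sigma\rho)^p$. It tends to $\varphi\rho^p$ in $L^1(\Omega)$ as $\sigma\to0$. By Lemma \ref{hardy} and (\ref{grad}),
\[
\frac d{d\sigma}\int u(t+\sigma)m(\sigma)=-2\int\nabla u\cdot\nabla m-\int|\nabla u|^qm\le C\big(\sigma^{-p/2}D_\sigma(\rho)+\|\rho\|^p\big).
\]
We integrate over $(0,\tau/2)$. As $u$ is subcaloric, $u(t+\tau)\le e^{\tau\Delta/2}u(t+\tau/2)$, so that
\[
\int u(t+\tau)\rho^p\varphi\le\int u(t+\tau/2)m(\tau/2).
\]
This proves (\ref{M}). Writing (\ref{M}) for $t_k$ and $\rho_k$, we obtain
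\[
\int u(\tau)\rho^p\varphi-Ce_\tau(\rho)\le\liminf_{k\to\infty}\int u(t_k)\rho_k^p\varphi .
\]
Since $e_\tau(\rho)\to0$ as $\tau\to0$, the choice $\rho_k=\rho$ gives the existence of the limit and (\ref{sup}). Then (\ref{lsc}) follows.
\end{proof}

\subsection{Representation by a measure}

The argument is of the same kind as the integral representation theorem of Dal Maso \cite{DM}. We give it in full.

\begin{proof}[Proof of Theorem \ref{T1}]
Uniqueness results from the identification made in $\fM$. Let $F=F_u$. It is nondecreasing and $p$-homogeneous, it is additive with respect to $\rho^p$, and $F^{1/p}$ is subadditive.

\smallskip
(i) \emph{The set where $\mu$ is infinite.} Let $(\rho_j)$ be dense in $\{\rho\in X^+:F(\rho)<\infty\}$. Choose $c_j>0$ with $\sum c_j(1+\|\rho_j\|_X+F(\rho_j)^{1/p})\le1$, and set
\[
\omega=\sum c_j\min(\rho_j,1),\qquad Z=\{\omega=0\}.
\]
Then $\omega\in X^+$, $\omega\le1$, and $F(\omega)<\infty$ by lower semicontinuity. Each $\rho_j$ vanishes q.e.\ on $Z$. Hence so does every $\rho\in X^+$ with $F(\rho)<\infty$.

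\smallskip
(ii) \emph{The finite part.} Along a sequence $t\to0$, the measures $u(t)\omega^p\varphi\,dx$ converge weakly to a finite measure $\nu$ on $\Ob$. Thus
\begin{equation}\label{nu}
F(\omega\zeta)=\int_{\Ob}\zeta^p\,d\nu
\end{equation}
for Lipschitz $\zeta\ge0$. For any $\zeta\in X$ with $0\le\zeta\le1$, there holds
\[
F(\omega\zeta)+F\big(\omega(2-\zeta^p)^{1/p}\big)=2F(\omega)<\infty.
\]
Both terms on the left are lower semicontinuous in $\zeta$ and their sum is constant. So both are continuous. Using the functions $\zeta_k$ of Lemma \ref{space}(iii), we deduce that $\nu$ vanishes on the compact polar sets, hence on all Borel polar sets. By density and dominated convergence, (\ref{nu}) then holds for all bounded $\zeta\in X^+$.

\smallskip
(iii) \emph{Conclusion.} Define $\mu=\omega^{-p}\chi_{\{\omega>0\}}\nu+\infty_Z\in\fM$, and let $\rho\in X^+$. If $\rho$ does not vanish q.e.\ on $Z$, both sides of (\ref{full}) are infinite. Suppose that it does. Both sides are nondecreasing and lower semicontinuous, so it suffices to prove equality along a sequence $\rho_k\le\rho$ converging to $\rho$ in $X$. By truncation and homogeneity we may thus assume $\rho\le1$.

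Take open sets $U_k$ with $\cp(U_k)\to0$, such that $\rho$ and $\omega$ are continuous on $\Ob\setminus U_k$ and $\rho=0$ on $Z\setminus U_k$. Then
\[
\rho_k=(\rho-w_{U_k}-1/k)^+\longrightarrow\rho\quad\text{in }X.
\]
The function $\rho_k$ vanishes q.e.\ outside the compact set $\{\rho\ge1/k\}\setminus U_k$, on which $\omega\ge\delta_k$ for some $\delta_k>0$. Hence $\rho_k=\omega\zeta$, where $\zeta=\rho_k/\max(\omega,\delta_k)$ is a bounded element of $X^+$. By (\ref{nu}), $F(\rho_k)=\int\rho_k^p\,d\mu$.
\end{proof}

\section{Solutions with a given full trace}\label{s4}

We argue by duality with the backward equation
\begin{equation}\label{FP}
m_t+\Delta m=\dv(bm)\ \text{ in }\Omega,\qquad m=0\ \text{ on }\partial\Omega,
\end{equation}
as is usual in optimal control and in the adjoint method \cite{Ev}. Let $c_q=(q-1)q^{-p}$ and
\[
\Theta(b,\xi)=c_q|b|^p+b\cdot\xi+|\xi|^q .
\]
Then $\Theta\ge0$, with equality for $b=-q|\xi|^{q-2}\xi$. If $b$ and $m\ge0$ are smooth and satisfy (\ref{FP}), and $u$ is a solution, then
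\begin{equation}\label{dual}
\frac d{dt}\int um=c_q\int|b|^pm-\int\Theta(b,\nabla u)m,\qquad\frac d{dt}\int m\ge0.
\end{equation}

\subsection{Compactness for the adjoint equation}

The following estimate shows that $X$ is the right space. Near $t=0$ it uses no information on $b$ other than $\iint|b|^pm<\infty$.

\begin{proposition}\label{comp}
Let $0<t_1\le1$. Let $b$ and $\rho>0$ be smooth on $\Ob\times(0,t_1]$, and let $m=e^{\lambda t}\varphi\rho^p$ satisfy (\ref{FP}). Set $\beta(t)=\|\,|b(t)|\rho(t)\|^p$ and assume that
\[
K=\int_0^{t_1}\beta\,dt+\sup_{(0,t_1]}\|\rho(t)\|^p+\sup_{[t_1/2,t_1]}\|\nabla\rho(t)\|^p<\infty.
\]
Then $\{\rho(t):0<t\le t_1\}$ is relatively compact in $X$, and $\|\rho(t)\|_X^p\le C(t_1)K$. Moreover, for $0<t<t+\tau\le t_1$,
\begin{equation}\label{L1}
\int|\rho^p(t)-P_\tau\rho^p(t+\tau)|\varphi\le CK\tau^{1/q-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
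(i) \emph{Distance to the free evolution.} Fix $t$ and $x\in\Omega$, and set $h(s)=P_s\rho^p(t+s)(x)$ for $0\le s\le\tau$. By (\ref{FP}),
\[
h'(s)=-\int\nabla_yk_s(x,y)\cdot(b\rho^p)(y,t+s)\varphi(y)\,dy .
\]
Let
\[
I(x,s)=\Big(\int\Gamma_s(x,y)|b\rho|^p(y,t+s)\varphi(y)\,dy\Big)^{1/p},
\]
so that $\|I(\cdot,s)\|^p\le C\beta(t+s)$. By (\ref{K}) and H\"older's inequality,
\[
|h'(s)|\le Cs^{-1/2}I\,\Big(\int\Gamma_s(x,y)\rho^p(y,t+s)\varphi(y)\,dy\Big)^{1/q}.
\]
Integration in $x$ and $s$ gives (\ref{L1}), since $q<2$. By (\ref{osc}) we also have
\[
|h'|\le g_1h^{1/q}+g_2,\qquad g_1=Cs^{-1/2}I,\qquad g_2=Cs^{-1/2}I\,\big(O_s\rho(t+s)\big)^{p-1}.
\]
With $\kappa=\int_0^\tau g_2\,ds$, the derivative of $(h+\kappa)^{1/p}$ is bounded in modulus by $g_1+\kappa^{-1/q}g_2$ (by $g_1$ if $\kappa=0$). Hence
\[
|h^{1/p}(\tau)-h^{1/p}(0)|\le\int_0^\tau g_1\,ds+2\kappa^{1/p}.
\]
Set $J(t,\sigma)=\sigma^{-p/2}D_\sigma(\rho(t))$. Taking norms in $x$, and using the inequalities of Minkowski and H\"older, we find
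\begin{equation}\label{free}
\begin{split}
\|\rho(t)-R_\tau\rho(t+\tau)\|^p\le{}&C\Big(\int_0^\tau s^{-1/2}\beta^{1/p}(t+s)\,ds\Big)^p\\
&+C\int_0^\tau s^{p/2-1}\beta^{1/p}(t+s)J^{1/q}(t+s,s)\,ds .
\end{split}
\end{equation}

(ii) \emph{An inequality between two scales.} Extend $\beta$ and $J$ by $0$ for $t>t_1$. Let $A\ge1$, $\delta_0=t_1/(2A)$ and $0<\sigma\le\delta_0$. For $t<t_1/2$ we split $\rho(t)$ into $R_{A\sigma}\rho(t+A\sigma)$ and a remainder. To the first part we apply the second inequality of (\ref{poinc}) and (\ref{grad}). To the remainder we apply the first inequality of (\ref{poinc}) and (\ref{free}), with $s=\theta\sigma$. We get
\begin{equation}\label{rec}
\begin{split}
J(t,\sigma)\le{}&C_2J(t+A\sigma,A\sigma)+CK+C\Big(\int_0^A\theta^{-1/2}\beta^{1/p}(t+\theta\sigma)\,d\theta\Big)^p\\
&+C\int_0^A\theta^{p/2-1}\beta^{1/p}(t+\theta\sigma)J^{1/q}(t+\theta\sigma,\theta\sigma)\,d\theta ,
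\end{split}
\end{equation}
where $C_2\geq 1$ does not depend on $A$. This also holds for $t\ge t_1/2$, where $J\le CK$ by (\ref{poinc}). We fix $A=4C_2$.

\smallskip
(iii) \emph{Integration along rays.} For $t_0>0$ and $\delta\le1$, set
\[
Y(\delta)=\sup_{t\ge t_0,\ a\ge0}\int_0^\delta J(t+a\sigma,\sigma)\,d\sigma,\qquad
\eta(\theta,\delta)=\sup_{t>0,\ a\ge\theta}\int_0^\delta\beta(t+a\sigma)\,d\sigma .
\]
The quantity $Y(\delta)$ is finite, because $J$ is bounded for $t\ge t_0$. We have $\eta(\theta,\delta)\le K/\theta$. Moreover $\eta(\theta,\delta)\to0$ as $\delta\to0$: the integral is at most $K/a$ for large $a$, and for bounded $a$ it tends to $0$ uniformly because $\beta\in L^1$. Finally, a change of variable gives, for $t\ge t_0$, $a\ge0$, $0<\theta\le A$ and $\delta\le\delta_0$,
\[
\int_0^\delta J\big(t+(a+\theta)\sigma,\theta\sigma\big)\,d\sigma\le\theta^{-1}Y(A\delta).
\]
We replace $t$ by $t+a\sigma$ in (\ref{rec}) and integrate over $\sigma\in(0,\delta)$. By Minkowski and H\"older again,
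\[
Y(\delta)\le\frac14Y(A\delta)+CK\delta+C\Big(\int_0^A\theta^{-\frac12}\eta^{\frac1p}\,d\theta\Big)^p
+CY(A\delta)^{\frac1q}\int_0^A\theta^{\frac p2-1-\frac1q}\eta^{\frac1p}\,d\theta .
\]
The two integrands are dominated by $K^{1/p}\theta^{-1/2-1/p}$ and $K^{1/p}\theta^{p/2-2}$. Both are integrable, since $p>2$. So Young's inequality yields
\begin{equation}\label{half}
Y(\delta)\le\tfrac12Y(A\delta)+\varepsilon(\delta),\qquad0<\delta\le\delta_0,
\end{equation}
where $\varepsilon(\delta)$ does not depend on $t_0$, $\varepsilon(\delta)\le CK$, and $\varepsilon(\delta)\to0$ as $\delta\to0$.

By (\ref{poinc}), $Y(A\delta_0)\le Y(\delta_0)+C\delta_0^{-p/2}K$. Hence (\ref{half}) gives $Y(A\delta_0)\le C(t_1)K$, uniformly in $t_0$. We let $t_0\to0$. The resulting function $Y$ is finite and nondecreasing, and still satisfies (\ref{half}). Therefore $Y(\delta)\to0$ as $\delta\to0$. Taking $a=0$, we obtain the bound in $X$ and
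\[
\lim_{\delta\to0}\ \sup_{0<t\le t_1}e_\delta(\rho(t))=0.
\]
Any sequence $(\rho(t_k))$ has a subsequence converging in $L^p(\Omega,\varphi\,dx)$. By (\ref{norm}), this subsequence is a Cauchy sequence in $X$.
\end{proof}

\subsection{Comparison and uniqueness}

\begin{proposition}\label{compar}
Let $u$ and $v$ be solutions such that $F_u\le F_v$ on $X^+$. Then $u\le v$.
\end{proposition}

\begin{proof}
Fix $t_2\in(0,T)$, $\varepsilon>0$, and $\psi\in C_c^\infty(\Omega)$ with $\psi\ge0$ and $\int\psi=1$. The field $-q|\nabla v|^{q-2}\nabla v$ is continuous on $\Ob\times(0,t_2]$. Approximating it by means of a partition of unity in $t$, we find $b$, smooth on this set, such that $\Theta(b,\nabla v)\le\varepsilon$.

Let $m$ solve (\ref{FP}) on $(0,t_2]$ with $m(t_2)=\psi$. Then $\int m(t)\le1$. By the strong maximum principle and Hopf's lemma, $m=e^{\lambda t}\varphi\rho^p$, with $\rho$ smooth and positive on $\Ob\times(0,t_2)$. By (\ref{dual}),
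\[
\int v(t)m(t)+c_q\int_t^{t_2}\!\!\int|b|^pm\le\int v(t_2)\psi+\varepsilon t_2 .
\]
As $v\ge0$, the number $\mathcal E=c_q\int_0^{t_2}\int|b|^pm$ is finite. By Proposition \ref{comp} with $t_1=\min(1,t_2/2)$, there are $t_k\to0$ such that $\rho(t_k)\to\rho_0$ in $X$. Then (\ref{lsc}) gives
\[
F_v(\rho_0)+\mathcal E\le\int v(t_2)\psi+\varepsilon t_2 .
\]
Next we apply (\ref{dual}) on $(t_k,t_2)$ to the solution $u(\cdot,\cdot+\sigma)$, where $0<\sigma<T-t_2$. This solution is continuous up to $t=0$, so that, as $k\to\infty$,
\[
\int u(t_2+\sigma)\psi\le\int u(\sigma)\rho_0^p\varphi+\mathcal E .
\]
Letting $\sigma\to0$, we find
\[
\int u(t_2)\psi\le F_u(\rho_0)+\mathcal E\le\int v(t_2)\psi+\varepsilon t_2 .
\]
Since $\varepsilon$, $\psi$ and $t_2$ are arbitrary, $u\le v$.
\end{proof}

\subsection{Existence}

Let $X^*_+$ be the cone of the elements of $X^*$ which are nonnegative on $X^+$. On the Lipschitz functions, such an element is given by a finite measure $\nu$ on $\Ob$. By Lemma \ref{space}, $\nu\in\fM$ and $\langle\nu,\rho\rangle=\int\rho\,d\nu$ for all $\rho\in X$. We treat these measures first. The general case follows by a monotone approximation, in the manner of \cite{FP}.

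\begin{proof}[Proof of Theorem \ref{T2}]
If $u\le v$, then clearly $F_u\le F_v$. In view of Proposition \ref{compar}, only the existence remains to be proved. We may take $T=\infty$.

\smallskip
(i) \emph{Data $\nu\in X^*_+$.} In this step the constants may depend on $\nu$. There are nonnegative $f_k\in C_c^\infty(\Omega)$ such that $f_k\varphi\to\nu$ strongly in $X^*$. Otherwise, by the Hahn-Banach theorem and reflexivity, some $\rho\in X$ would satisfy $\langle\nu,\rho\rangle<0\le\int f\rho\varphi$ for all such $f$. Then $\rho\ge0$, which is a contradiction.

Let $u_k$ be the solution with initial value $f_k$. After extraction, $u_k$ converges to a solution $u$. Let $\mu$ be its full trace. Inequality (\ref{M}) holds for $u_k$ with $t=0$. Letting $k\to\infty$ and then $\tau\to0$, we get $\int\rho^pd\mu\le\int\rho^pd\nu$ for Lipschitz $\rho\ge0$. So $\mu$ is finite and $\mu\le\nu$. It remains to show that $\mu(\Ob)\ge\nu(\Ob)$.

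Fix $k$ and $\tau\in(0,1/2)$. We approximate $-q|\nabla u_k|^{q-2}\nabla u_k$ uniformly, and cut off in a short interval before $\tau$. This gives a smooth field $b$ on $\Ob\times[0,1]$, vanishing for $t\ge\tau$, such that
\[
\int_0^\tau\max_{\Ob}\Theta(b,\nabla u_k)\,dt\le\tau .
\]
Let $m=e^{\lambda t}\varphi\rho^p$ solve (\ref{FP}) with $\rho=1$ for $t\in[\tau,1]$. By (\ref{dual}),
\begin{equation}\label{low}
\int u_k(t)m(t)+c_q\int_t^\tau\!\!\int|b|^pm\le e^{\lambda\tau}\int u_k(\tau)\varphi+C\tau .
\end{equation}
As $e^{\lambda\tau}\int u_k(\tau)\varphi\le\int f_k\varphi\le C$, Proposition \ref{comp} applies with $t_1=1$ and with $K$ bounded independently of $k$ and $\tau$. Let $\rho_{k,\tau}$ be a limit point of $\rho(t)$ in $X$ as $t\to0$. Using (\ref{L1}) and $|\rho-1|^p\le|\rho^p-1|$, we obtain
\[
\|\rho_{k,\tau}\|_X\le C,\qquad\|\rho_{k,\tau}-1\|^p\le C\tau^{1/q-1/2}.
\]
From (\ref{low}) and $\rho^p\ge1+p(\rho-1)$,
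\[
\big\langle f_k\varphi,\,1+p(\rho_{k,\tau}-1)\big\rangle\le e^{\lambda\tau}\int u_k(\tau)\varphi+C\tau .
\]
Choose $\tau_j\to0$, and then $k_j\to\infty$ such that $\int(u_{k_j}-u)(\tau_j)\varphi\to0$. The functions $\rho_{k_j,\tau_j}$ tend to $1$ weakly in $X$, while $f_{k_j}\varphi\to\nu$ strongly in $X^*$. Hence $\nu(\Ob)\le F_u(1)=\mu(\Ob)$, and $\mu=\nu$.

\smallskip
(ii) \emph{Data $\mu\in\fM$.} Let
\[
\mathcal N=\Big\{\nu\in X^*_+:\int\rho\,d\nu\le\int\rho\,d\mu\ \text{ for all }\rho\in X^+\Big\}.
\]
The functional $\rho\mapsto\int\rho^+d\mu$ is sublinear and lower semicontinuous on $X$. It is therefore the supremum of its continuous linear minorants, which are the elements of $\mathcal N$.

The set $\mathcal N$ is stable under the supremum of two measures. Indeed, for $\nu_1,\nu_2\in\mathcal N$ there is a Borel set $E$ such that $\nu_1\vee\nu_2=\chi_E\nu_1+(1-\chi_E)\nu_2$. This measure is at most $\nu_1+\nu_2$, so it lies in $X^*_+$. For bounded $\rho\in X^+$ and Lipschitz $\zeta$ with values in $[0,1]$,
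\[
\int\rho\zeta\,d\nu_1+\int\rho(1-\zeta)\,d\nu_2\le\int\rho\,d\mu .
\]
We let $\zeta\to\chi_E$ in $L^1(\nu_1+\nu_2)$, and then remove the bound on $\rho$ by truncation.

Since $X^*$ is separable, there is thus a nondecreasing sequence $(\nu_n)$ in $\mathcal N$ such that $\int\rho\,d\nu_n\to\int\rho\,d\mu$ for all $\rho\in X^+$. Applying this to $\min(\rho,j)^p\in X^+$, we get $\sup_n\int\rho^pd\nu_n=\int\rho^pd\mu$.

By step (i) and Proposition \ref{compar}, the solutions $u_{\nu_n}$ increase to a solution $u$, and $F_u(\rho)\ge\int\rho^pd\mu$. On the other hand, by (\ref{sup}),
\[
\int u_{\nu_n}(\tau)\rho^p\varphi\le\int\rho^pd\mu+Ce_\tau(\rho).
\]
Letting $n\to\infty$ and then $\tau\to0$, we obtain the reverse inequality. So $\mu$ is the full trace of $u$.
\end{proof}

\section{Solutions with trace $(\cS,u_0)$}\label{s5}

Take Lipschitz functions $\rho$ with compact support in $\Omega$ in (\ref{full}), and compare with (\ref{rough}). We see that $u_\mu$ has the trace $(\cS,u_0)$ if and only if
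\begin{equation}\label{link}
\mu=\varphi u_0\ \text{ on }\cR,\qquad\mu(B)=\infty\ \text{ for any ball }B\subset\subset\Omega\text{ centered on }\cS.
\end{equation}

\subsection{Extremal solutions and uniqueness}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $\mu\in\fM$ satisfies (\ref{link}). Then $u_0$ vanishes on the polar sets. If $B\cap\cS$ is polar, then $\mu(B\cap\cR)=\mu(B)=\infty$, so (\ref{adm}) holds. Conversely, under these two conditions, $\umu$ belongs to $\fM$ and satisfies (\ref{link}).

\smallskip
(i) Any $\mu\in\fM$ satisfying (\ref{link}) is at most $\umu$, and Theorem \ref{T2} applies.

\smallskip
(ii) Any such $\mu$ also satisfies $\lmu\preceq\mu$. This is clear for $q\ge q_*$. For $q<q_*$, a function $\rho\in X^+$ is continuous in $\Omega$, so $\int_\Omega\rho^pd\mu=\infty$ unless $\rho=0$ on $\cS$. Hence in that case
\begin{equation}\label{inter}
\int_\Omega\rho^p\,d\mu=\int_\Omega\rho^p\,d\lmu\qquad\text{for all }\rho\in X^+.
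\end{equation}
Thus $u_{\lmu}$ is the minimal solution as soon as $\lmu$ satisfies (\ref{link}). This is exactly the condition stated in (ii).

Conversely, suppose that $q\ge q_*$ and that $u_\mu$ is minimal. As points are polar, there are open sets $U_k$ with $\cp(U_k)\to0$ which contain a countable dense subset of $\cS$. Any ball centered on $\cS$ contains a ball centered on $\cS$ and included in $U_k$. So, by (\ref{adm}), the measure $\mu_k=\varphi u_0+\infty_{\cS\cap U_k}$ satisfies (\ref{link}). Hence $\mu\preceq\mu_k$.

Let $\rho\in X^+$ with $\rho\le1$. The functions $\rho_k=(\rho-w_{U_k})^+$ vanish q.e.\ on $U_k$ and tend to $\rho$ in $X$. Therefore
\[
\int\rho^pd\mu\le\liminf_{k\to\infty}\int\rho_k^p\,d\mu_k\le\int\rho^pd\lmu .
\]
By homogeneity and truncation, $\mu\preceq\lmu$. So $u_\mu=u_{\lmu}$, and $\lmu$ satisfies (\ref{link}).

\smallskip
(iii) Let $\Sigma=\cS\cup\partial\Omega$. By the above, uniqueness is equivalent to $\umu\preceq\lmu$, that is, to the property
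\begin{equation}\label{U}
\rho\in X^+,\quad\int\rho^pd\lmu<\infty\quad\Longrightarrow\quad\rho=0\ \text{ q.e. on }\Sigma.
\end{equation}

Assume (\ref{U}), and let $\lmu(G\setminus E)<\infty$. Take a Lipschitz function $\zeta\ge0$ with $\{\zeta>0\}=G$. Then $\rho=\zeta(1-w_E)^+$ is bounded and vanishes q.e.\ outside $G\setminus E$. By (\ref{U}), $w_E\ge1$ q.e.\ on $G\cap\Sigma$. Hence $\cp(G\cap\Sigma)\le\cp(E)$.

Assume (\ref{vit}), and let $\int\rho^pd\lmu<\infty$ and $\varepsilon>0$. Let $E$ be an open set such that $\rho$ is continuous on $\Ob\setminus E$. Then $G=E\cup\{\rho>\varepsilon\}$ is open and $\lmu(G\setminus E)<\infty$. Thus $\cp(\Sigma\cap\{\rho>\varepsilon\})\le\cp(E)$, which is arbitrarily small. This proves (\ref{U}).
\end{proof}

\subsection{The subcritical case}

We recall two results of nonlinear potential theory \cite[Sections 6.3 and 6.4]{AH}. They apply when $p/q\le N+2$, that is $q\ge q_b$. A set $A\subset\R^{N+2}$ is \emph{thin} at $\xi$ if
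\[
\int_0^1\Big(\frac{C_{1/q,p}(A\cap B(\xi,r))}{r^{N+3-p}}\Big)^{q-1}\frac{dr}r<\infty .
\]
First, the points of $A$ at which $A$ is thin form a set of zero capacity (Kellogg property). Second, a quasicontinuous $f\in\cH$ is finely continuous at quasi every $\xi$: for each $\varepsilon>0$, the set $\{|f-f(\xi)|\ge\varepsilon\}$ is thin at $\xi$.

\begin{proof}[Proof of Theorem \ref{T4}]
The measures $\lmu+\nu$ belong to $\fM$ and satisfy (\ref{link}). Conversely, if $\mu$ satisfies (\ref{link}), then by (\ref{inter}) it coincides in $\fM$ with $\lmu+\chi_{\partial\Omega}\mu$. This gives the description of the solutions. Since $\lmu\ge\infty_\cS$, we may replace $\Sigma$ by $\partial\Omega$ in (\ref{U}).

\smallskip
(i) Here $X\subset C(\Ob)$ and no point is polar. If all the balls centered on $\partial\Omega$ have infinite measure, (\ref{U}) follows by continuity. If one of them has finite measure, a Lipschitz function supported in it and positive at its center violates (\ref{U}).

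\smallskip
(ii) If the solution is unique, (\ref{vit}) gives $\gamma(y,r)\ge\cp(B(y,r)\cap\partial\Omega)$. Then (\ref{wiener}) follows from the Kellogg property of $\partial\Omega\times\{0\}$.

Conversely, assume (\ref{wiener}). Let $\rho\in X^+$ with $\int\rho^pd\lmu<\infty$, and let $f\in\cH$ be a quasicontinuous radial extension of $\rho$. Let $y\in\partial\Omega$ be such that $f$ is finely continuous at $(y,0)$ and $\rho(y)>0$. The set $E=B(y,r)\cap\{\rho\le\rho(y)/2\}$ is admissible in the definition of $\gamma(y,r)$, and
\[
\widehat E\subset\{f\le\rho(y)/2\}\cap B((y,0),Cr).
\]
So the integral in (\ref{wiener}) converges at $y$. Hence these points $y$ form a polar set, and (\ref{U}) holds.

\smallskip
(iii) In this case $\partial\Omega$ is polar, and (\ref{U}) is automatic.
\end{proof}

\subsection{Examples}

1) Let $q<4/3$, and let $(\cS,u_0)$ be the trace of a solution. Suppose that $\cS$ is compact and that $\varphi u_0$ is finite near $\partial\Omega$. Let $\sigma$ be the surface measure of $\partial\Omega$. The measures $\varphi u_0+\infty_\cS+k\sigma$, $k\ge0$, satisfy (\ref{link}), and they are distinct in $\fM$, as one sees with a cut-off function near $\partial\Omega$. So there are infinitely many solutions with this trace. For $N\ge2$ this applies to all the data of \cite[Theorem 1.5(ii)]{BD}. The weak convergence required there forces $\nu=0$ in Theorem \ref{T4}. Thus that restricted class contains only the minimal solution.

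\medskip
\noindent2) Let $y\in\partial\Omega$. If $q<q_b$, the solutions whose full trace is concentrated at $y$ are the functions $u_{k\delta_y}$, $0\le k\le\infty$. In particular there is exactly one very singular solution at $(y,0)$. If $q_b\le q<2$, the only such solution is $0$.

\medskip
\noindent3) Let $N\ge2$ and $q_b\le q<q_*$. By outer regularity, $\cp(\{x\})\to0$ as $x\to\partial\Omega$. Let $\cS$ be a sequence in $\Omega$ whose set of limit points is $\partial\Omega$, chosen so that $\cp(\cS)<\cp(\partial\Omega)$, and let $u_0=0$. The condition of Theorem \ref{T4}(i) holds. However (\ref{vit}) fails for $G=\Ob$ and $E=\cS$, so there is no uniqueness. Hence the bound $q<q_b$ in that statement is sharp.

\medskip
\noindent4) Let $q_*\le q<2$, let $\cS\subset\Omega$ be a closed ball, and let $u_0=0$. By Theorem \ref{T3}, there are solutions with this trace, but no minimal one. So \cite[Theorem 1.5(i)]{BD} does not extend to this range.

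\section{The case $q\ge2$}\label{s6}

Here nothing can be concentrated on $\partial\Omega$, and the pointwise initial values are sufficient.

\begin{lemma}\label{super}
Let $q\ge2$. Any solution $u$ has a limit $f_u(x)=\lim_{t\to0}u(x,t)\in[0,\infty]$, for a.e.\ $x\in\Omega$ if $q=2$, and for every $x\in\Omega$ if $q>2$. If $f_u\le f_v$, then $u\le v$. The possible limits are all the measurable functions $\Omega\to[0,\infty]$ if $q=2$, and all the lower semicontinuous ones if $q>2$. Finally, $\cR$ is the set of the points near which $f_u$ is integrable, and $u_0=f_u\,dx$.
\end{lemma}

\begin{proof}
(i) Let $q=2$. The function $1-e^{-u}$ is caloric, takes its values in $[0,1)$ and vanishes on $\partial\Omega$. By weak$^*$ compactness it equals $e^{t\Delta}(1-e^{-f})$ for some measurable $f$ with values in $[0,\infty]$. Conversely this formula defines a solution for any such $f$. It is nondecreasing in $f$, and $u(t)\to f$ a.e. If $f$ is integrable on a ball $B\subset\Omega$, Jensen's inequality gives $u(t)\le1+2e^{t\Delta}(f\chi_B)$ on any compact subset of $B$, for small $t$.

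\smallskip
(ii) Let $q>2$, so that $p<2$. Set
\[
\Phi(x,t)=K_1t^{1-p}(t+|x|^2)^{p/2}+K_2t^{1-p/2},\qquad w=1+|x|^2/t .
\]
A direct computation gives
\[
t^{p/2}(\Phi_t-\Delta\Phi+|\nabla\Phi|^q)\ge K_2\Big(1-\frac p2\Big)-K_1pN-K_1(p-1)w^{p/2}+\Big(\frac{K_1p}{\sqrt2}\Big)^qw^{p/2}\chi_{\{w\ge2\}} .
\]
Choosing $K_1$ large, and then $K_2$ large, we make $\Phi$ a supersolution. It is nonnegative, and tends to $\infty$ as $t\to0$, locally uniformly for $x\ne0$. By comparison, $u(x,t+\sigma)\le u(x_0,\sigma)+\Phi(x-x_0,t)$ for any $x_0\in\Omega$. In particular
\begin{equation}\label{time}
u(x,t+\sigma)\le u(x,\sigma)+Ct^{1-p/2}.
\end{equation}
Hence $f_u$ exists and equals $\sup_t(u(t)-Ct^{1-p/2})$, so it is lower semicontinuous. Also, by (\ref{time}),
\[
f_u(x)\le\liminf_{(y,\sigma)\to(x,0)}u(y,\sigma).
\]
If $f_u\le f_v$, we may therefore compare $v$ with the solution $\sigma\mapsto u(t+\sigma)-Ct^{1-p/2}$ of the equation, which is continuous up to $\sigma=0$ and negative on $\partial\Omega$. As $t\to0$ we get $u\le v$.

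Any lower semicontinuous $f\ge0$ is the limit of a nondecreasing sequence of nonnegative $f_n\in C_c^\infty(\Omega)$. The corresponding solutions increase to a solution $u$ with $f_u\ge f$. By (\ref{time}), $u(t)\le f+Ct^{1-p/2}$. Thus $f_u=f$.

\smallskip
(iii) In both cases $f_u\in L^1_{loc}(\cR)$ by Fatou's lemma. Conversely, if $f_u$ is integrable on a ball $B$, the upper bounds above show that $u(t)\to f_u$ in $L^1_{loc}(B)$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
For $q<2$, the maximal solution is given by Theorem \ref{T3}. For the trace $(\emptyset,0)$ its full trace is $\infty_{\partial\Omega}$. By (\ref{polar}), this measure is nonzero exactly when $q<4/3$.

Let $q\ge2$. By Lemma \ref{super}, the family of the functions $f_u$, where $u$ has the trace $(\cS,u_0)$, is stable under countable suprema. It therefore has a largest element. This is its essential supremum if $q=2$, and its pointwise supremum if $q>2$, by Lindel\"of's property. The corresponding solution is maximal. If the trace is $(\emptyset,0)$, then $f_u=0$ a.e., and even everywhere when $q>2$, by lower semicontinuity. Hence $u=0$.
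\end{proof}

\end{document}
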